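\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{transform}[lemma]{Transform}
\newtheorem{opp}{Open Problem}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Data Structures for Halfplane Proximity Queries \\
  and Incremental Voronoi Point Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $S$ be a set of $n$ points in convex position in the plane.
  A halfplane proximity query specifies a point $q$ and a halfplane, and asks
  which point of $S$ in that halfplane is nearest to, or farthest from,~$q$.
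  Aronov et al.\ showed how to answer such queries in $O(\log n)$ time using
  $O(n \log^3 n)$ space.
  We present a deterministic data structure with $O(\log n)$ query time,
  $O(n)$ space, and, when the points are given in order around their convex
  hull, $O(n)$ preprocessing time.
  All three bounds are optimal.
  This settles a question of Daescu, Mi, Shin, and Wolff, who asked for
  logarithmic query time with $O(n \log n)$ space and preprocessing.

  The data structure can be built online.
  Appending a point in order around the hull, or removing the last point,
  takes $O(1)$ time in the worst case.
  At any moment, a query can be located in the nearest- or farthest-point
  Voronoi diagram of any $L$ consecutive points in $O(\log (L+1))$ time.
\end{abstract}

\section{Introduction}

To simplify a polygonal chain, one replaces subchains by line segments, and
one commonly measures the error of a segment by its distance to the farthest
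vertex that it replaces.
A simplification algorithm may try many segments, so it pays to preprocess
the vertices for queries of this kind.
Daescu, Mi, Shin, and Wolff~\cite{DMSW06} took this approach, and reduced the
search for the point farthest from a segment to the farthest-point version of
the following problem.

\begin{problem}[Halfplane Proximity Queries]
  Store the vertices $p_1, p_2, \dots, p_n$ of a convex polygon so that,
  for any point $q$ and directed line~$\ell$, one can quickly find,
  among the vertices on the left of~$\ell$, one that is farthest from~$q$
  (or, in the other version, nearest to~$q$).
\end{problem}

Their solution has $O(\log^2 n)$ query time and takes $O(n \log n)$ space and
preprocessing time.
They asked whether the query time can be lowered to $O(\log n)$ at the same cost.
Aronov, Bose, Demaine, Gudmundsson, Iacono, Langerman, and Smid~\cite{ABD18}
reached logarithmic query time with two larger data structures,
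one of size $O(n^{1+\eps})$ and one of size $O(n \log^3 n)$.
The second can be built in $O(n \polylog n)$ time by later work of
Allen et al.~\cite{ABIL17}.
More recently, Iacono and Nekrich~\cite{IN25} gave an offline persistent
nearest-neighbor structure with $O(\log n)$ query time and
$O(n \log^{1+\eps} n)$ space and preprocessing.
Substituting it into the last transformation of~\cite{ABD18} gives
$O(n \log^{2+\eps} n)$ space for the nearest-point version.
We know of no better bound with logarithmic query time.

In this paper, we remove all of the extra factors.
Our main result (Corollary~\ref{main}) is a deterministic data structure
for either version of the problem with
\[
  O(\log n) \text{ query time}, \qquad O(n) \text{ space}, \qquad
  O(n) \text{ preprocessing time};
\]
see Table~\ref{results}.
Linear time and space are needed to read and keep the input.
Every vertex can be cut off from the others by a line, so there are $n$
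possible answers, and a query needs $\Omega(\log n)$ comparisons.
Thus all three bounds are optimal.
As a consequence, the point of an arbitrary planar set farthest from a query
segment can be found in $O(\log n)$ time with linear space
(Corollary~\ref{segment}), improving both the query time and the space
of~\cite{DMSW06} by a logarithmic factor.

\begin{table}[ht]
  \centering
  \begin{tabular}{llll}
    Source & Space & Preprocessing & Query \\ \hline
    \cite{DMSW06} (farthest) & $O(n \log n)$ & $O(n \log n)$ & $O(\log^2 n)$ \\
    \cite{ABD18} & $O(n^{1+\eps})$ & $O(n^{1+\eps})$ & $O(2^{1/\eps} \log n)$ \\
    \cite{ABD18} with \cite{ABIL17} & $O(n \log^3 n)$ & $O(n \polylog n)$ & $O(\log n)$ \\
    \cite{ABD18} with \cite{IN25} (nearest) & $O(n \log^{2+\eps} n)$ & $O(n \log^{2+\eps} n)$ & $O(\log n)$ \\
    This paper & $O(n)$ & $O(n)$ & $O(\log n)$
  \end{tabular}
  \caption{Halfplane proximity queries on $n$ points in convex position,
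    given in order.}
  \label{results}
\end{table}

\paragraph{Dynamic Voronoi diagrams.}

The second data structure of~\cite{ABD18} rests on a study of how a Voronoi
diagram changes when points in convex position are inserted in order.
Aronov et al.\ proved that $O(\log n)$ amortized links and cuts per insertion
suffice to maintain its tree.
They conjectured that $O(1)$ suffice, but Pettie~\cite{Pet10} proved a matching
logarithmic lower bound in their combinatorial model.
Allen et al.~\cite{ABIL17} showed how to find $K$ such changes in
$O(K \log^7 n)$ time.
If only point location is required, the structure of Iacono and
Nekrich~\cite{IN25} answers nearest-neighbor queries in $O(\log n)$ time with
$O(\log^{1+\eps} n)$ amortized insertion time, for arbitrary points.

For points in convex position inserted in order, we reduce the insertion time
to $O(1)$ in the worst case, keeping $O(\log n)$ query time and linear space
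(Corollary~\ref{dynamic}).
The last point can also be deleted in $O(1)$ time.
Queries may refer to any interval of the current sequence, and in particular
to any prefix.
We do not maintain the tree of the Voronoi diagram, so Pettie's bound does not
apply.
On the other hand, unlike \cite{ABIL17} and~\cite{IN25}, we do not support
insertions at arbitrary positions.

\paragraph{Approach.}

Cut an interval of vertices into $m$ blocks.
We show that a tree of size $O(m \log m)$, which we call a \emph{sieve},
narrows any query on the interval down to seven of the blocks.
Its size does not depend on how large the blocks are, and it can be built in
sublinear time if the blocks can already be queried.
Sieves are therefore cheap enough to store for all short runs of blocks, at
every scale.

Several ingredients come from earlier work.
The test at a node of a sieve is a form of the ray test in the oracle
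of~\cite{ABD18}; see also~\cite{BKS26}.
Splitting a query at regularly spaced breakpoints is the idea of the first
structure of~\cite{ABD18}.
A diagram whose size depends on the number of sites, rather than on their total
complexity, and which returns a constant number of candidates, was introduced
for convex sites by McAllister, Kirkpatrick, and Snoeyink~\cite{MKS96}.
Building coarse summaries bottom-up, each in sublinear time, recalls
Chazelle's triangulation algorithm~\cite{Cha91}.
We also use parametric search~\cite{Meg79,CM93,Tol92} and background
construction in the style of Overmars~\cite{Ove83}.
Apart from binary search on a convex polygon and textbook facts,
we prove everything that we use.

\section{A Simple Pruning Test}

We work on the real RAM, with the usual integer operations on indices.
The points $p_1, p_2, \dots, p_n$ are the vertices of a strictly convex polygon,
listed in either direction around it.
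They need not be in general position otherwise, and a query with several
correct answers may return any of them.
Every set of indices inherits a cyclic order from the polygon.
An \emph{interval} is a set $(i,j] = \{i+1, \dots, j\}$ with $0 \leq i < j \leq n$;
intervals do not wrap around.
We write $\lg$ for $\log_2$.

To treat nearest and farthest points together, we give each \emph{site} $k$
an arbitrary real weight~$w_k$, and define
\[
  f_k(x) = p_k \cdot x + w_k, \qquad x \in \mathbb{R}^2 .
\]
A \emph{winner} of a set $X$ of sites at $x$ is a site $k \in X$ that
maximizes $f_k(x)$.
If $w_k = -|p_k|^2$ for all~$k$, then $f_k(2q) = |q|^2 - |q-p_k|^2$,
so the winners at $2q$ are the sites nearest to~$q$.
If $w_k = |p_k|^2$ for all~$k$, then $f_k(-2q) = |q-p_k|^2 - |q|^2$,
so the winners at $-2q$ are the sites farthest from~$q$.
It therefore suffices to find winners.

Let $D \subseteq X$ have at least two elements.
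For $d \in D$, the \emph{gap starting at~$d$} consists of the sites of $X$
from $d$ forward, in cyclic order, to the next element $d'$ of~$D$,
including both $d$ and~$d'$.
This is also the gap \emph{ending at~$d'$}.
Let $d^+$ denote the cyclic successor of $d$ in~$X$.

\begin{lemma} \label{pruning}
  Suppose that every element of $D$ is a winner of $X$ at a point~$v$.
  Given~$x$, choose $d \in D$ to maximize $p_d \cdot (x-v)$.
  If $(p_{d^+} - p_d) \cdot (x-v) > 0$, then the gap starting at $d$ contains a
  winner of $X$ at~$x$.
  Otherwise, the gap ending at $d$ contains one.
\end{lemma}

\begin{proof}
  Let $u = x - v$ and $K = \{k \in X : (p_k - p_d) \cdot u > 0\}$.
  For $k \in X \setminus K$, we have
  \[
    f_k(x) = f_k(v) + p_k \cdot u \leq f_d(v) + p_d \cdot u = f_d(x) .
  \]
  Hence $K \cup \{d\}$ contains a winner at~$x$.
  By the choice of~$d$, the set $K$ is disjoint from~$D$.

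  List $X \setminus \{d\}$ in cyclic order, beginning with~$d^+$.
  By strict convexity, the vectors $p_k - p_d$ turn monotonically along this
  list, through a total angle less than~$\pi$.
  So $K$ is a prefix or a suffix of the list.
  If $d^+ \in K$, it is a prefix, and it stops before the next element of~$D$.
  If $d^+ \notin K$, it is a suffix, possibly empty, and it begins after the
  previous element of~$D$.
  In either case, $K \cup \{d\}$ lies in the stated gap.
\end{proof}

\section{Centering a Polygon}

Lemma~\ref{pruning} is useful when the winners at $v$ are well spread around
the polygon.
In this section we find such a point $v$ without reading all of the sites.
We need only a query algorithm of the following kind.

\begin{definition}
  A \emph{test} on a point $x$ asks for the sign ($-$, $0$, or~$+$) of an
  affine function of~$x$.
  An \emph{evaluator} of cost $T$ for a set $X$ is a deterministic procedure
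  that, given~$x$, returns a winner of $X$ at~$x$.
  It may access $x$ only through tests, and it must stop within $T$ steps
  whatever outcomes are supplied for those tests.
\end{definition}

Evaluators for several sets give an evaluator for their union:
run each one, and compare the results using tests of the form $f_k - f_{k'}$.
The costs add, up to a constant factor.

The next theorem is an instance of multidimensional parametric
search~\cite{Meg79,CM93,Tol92}.
Eppstein~\cite{Epp92} solves similar linear programs over several
preprocessed polyhedra.
We include a proof that covers degenerate inputs.

\begin{theorem} \label{centering}
  Given an evaluator of cost $T$ for~$X$, and a point $z$ in the interior of
  $\conv \{p_k : k \in X\}$, we can find in $O(T^3)$ time a point $v$ such that
  \[
    z \in \conv \{p_k : k \text{ is a winner of $X$ at } v\} .
  \]
\end{theorem}

\begin{proof}
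  Consider the convex function
  \[
    G(x) = \max_{k \in X} f_k(x) - z \cdot x .
  \]
  Its subgradients at $y$ are the convex combinations of the vectors $p_k - z$
  over the winners $k$ at~$y$.
  Zero is a subgradient at any minimizer, so any minimizer of $G$ can serve as~$v$.
  Because $z$ is an interior point, $G(x) \to \infty$ as $|x| \to \infty$.
  Thus, on any line and on the whole plane, the minimizers of $G$ form a
  nonempty compact set.

  \paragraph{The simulation.}

  Let $A$ be a line or the plane, and let $H \subset A$ be, respectively,
  a point or a line.
  A \emph{certificate} for $H$ is a point $y \in H$ together with a subgradient
  $g$ of $G$ at $y$ such that $g \cdot (x-y) = 0$ for all $x \in H$.
  Recall that $G(x) \geq G(y) + g \cdot (x-y)$ for all~$x$.
  If $g \cdot (x-y)$ vanishes on all of~$A$, then $y$ minimizes $G$ on~$A$.
  Otherwise, it is negative on exactly one of the two open sides of $H$ in~$A$.
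  We call this the \emph{good side};
  it contains every $x \in A$ with $G(x) < G(y)$.

  To minimize $G$ on~$A$, we run the evaluator and supply the outcomes of its
  tests ourselves.
  If the tested function $\lambda$ is constant on~$A$, we supply its sign.
  If not, we obtain a certificate $(y,g)$ for $H = \{x \in A : \lambda(x) = 0\}$.
  If the certificate shows that $y$ is a minimizer, we stop and return~$y$.
  Otherwise, we record $y$ and $G(y)$, and supply the sign of $\lambda$ on the
  good side.
  When the evaluator stops, we return the recorded point of least value.

  We claim that in this last case some recorded point minimizes $G$ on~$A$.
  Suppose not.
  Then the set $M$ of minimizers lies in the intersection $R$ of all the good
  sides (with $R = A$ if there are none), which is convex and open in~$A$.
  For each $x \in R$, the outcomes we supplied are the true outcomes for~$x$.
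  So the site returned by the evaluator wins throughout~$R$, and $G$ is affine
  on~$R$.
  An affine function that attains a minimum on $R$ is constant on~$R$.
  Therefore $M = R$ is nonempty, compact, and open in~$A$, which is impossible.

  \paragraph{The certificates.}

  When $H$ is a point~$y$, we find a winner $k$ at $y$ and take $g = p_k - z$.
  This takes $O(T)$ time, so we can minimize $G$ on any line in $O(T^2)$ time.

  When $H$ is a line with direction~$u$, we first find a minimizer $y$ of $G$ on~$H$.
  We then run the evaluator at $y + \eps u$ and at $y - \eps u$, for
  infinitesimal $\eps > 0$.
  That is, we answer a test $\lambda$ with the sign of $\lambda(y)$ or,
  if that is zero, with the sign of $\lambda(y \pm u)$.
  We obtain sites $k_+$ and $k_-$ that win at $y + \eps u$ and $y - \eps u$,
  respectively, for all small $\eps > 0$.
  By continuity, both win at~$y$.
  Since $y$ is a minimizer on~$H$,
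  \[
    (p_{k_-} - z) \cdot u \leq 0 \leq (p_{k_+} - z) \cdot u .
  \]
  Some convex combination $g$ of these two subgradients is thus orthogonal
  to~$u$, and $(y,g)$ is a certificate.
  It takes $O(T^2)$ time to compute, so we can minimize $G$ on the plane in
  $O(T^3)$ time.
\end{proof}

\section{Sieves}

We now apply the pruning test repeatedly, until only a few blocks of sites remain.

\begin{definition}
  Let $B_1, B_2, \dots, B_m$ be consecutive intervals of equal length,
  called \emph{blocks}.
  A \emph{sieve} on these blocks is a data structure with one operation:
  \begin{description}
  \item[\rm Sift$(x)$:]
    Using only tests to access~$x$, return at most seven blocks whose union
    contains a winner of $B_1 \cup \dots \cup B_m$ at~$x$.
  \end{description}
  A \emph{run} is a union of consecutive blocks
  $B_a \cup B_{a+1} \cup \dots \cup B_b$.
\end{definition}

For $m \leq 7$, the list of all blocks is a sieve.

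\begin{theorem} \label{sieve}
  Let $m \geq 8$.
  Suppose that every union of $O(\log m)$ runs, given as a list of those runs,
  has an evaluator of cost $T \geq \lg m$.
  Then a sieve of size $O(m \log m)$ can be built in $O(T^3 \, m \log m)$ time.
  Sift takes $O(\log m)$ steps, whatever the outcomes of its tests.
\end{theorem}

\begin{proof}
  The sieve is a rooted tree.
  Each node represents a union $X$ of blocks, and we write $\mu(X)$ for the
  number of those blocks.
  The root represents all of them.
  A node with $\mu(X) \leq 7$ is a leaf, and stores the names of its blocks.
  We split every other node as follows.

  \paragraph{The center.}

  Divide the blocks of~$X$, in order, into eight groups $X_1, \dots, X_8$,
  each having at least $\lfloor \mu(X)/8 \rfloor$ blocks.
  Group numbers are taken modulo~$8$.
  Let $r_t$ be the first point of~$X_t$, and let $z$ be the intersection of the
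  segments $r_1 r_5$ and $r_3 r_7$.
  This point is interior to the quadrilateral $r_1 r_3 r_5 r_7$, so
  Theorem~\ref{centering} applies to $X$ and~$z$.
  The resulting point $v$ is the \emph{center} of the node.

  Call a group \emph{active} if it contains a winner of $X$ at~$v$.
  By evaluating each group at~$v$, we find the active groups and one such winner
  in each.
  These winners form the set $D$ of \emph{pivots}.

  We claim that the active groups are not all contained in a pair
  $\{X_t, X_{t+1}\}$.
  Indeed, only one of $t$ and $t+1$ is odd, so $X_t \cup X_{t+1}$ avoids both
  endpoints of one of the segments $r_1 r_5$ and $r_3 r_7$.
  Being contiguous in the cyclic order of~$X$, it lies strictly on one side of
  the line through that segment.
  This line contains~$z$, so $z$ is outside the convex hull of the points of
  $X_t \cup X_{t+1}$.
  But $z$ is in the convex hull of the winners at~$v$, which proves the claim.
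  In particular, $2 \leq |D| \leq 8$.

  \paragraph{The children.}

  For each $d \in D$, we create a child representing the union $Y_d$ of the
  blocks that meet the gap of $X$ starting at~$d$.
  The node stores~$v$, the pivots, and their successors in~$X$.
  With these, Sift applies Lemma~\ref{pruning} using $O(1)$ tests, and moves to
  the child for the selected gap.
  That child is a subset of $X$ containing a winner of $X$ at~$x$.
  By induction, the leaf we reach contains a winner of the root at~$x$.

  \paragraph{The size.}

  Suppose that $d \in X_t$.
  Then $Y_d$ extends from $X_t$ forward to the next active group.
  It can meet $X_{t-1}$ only if $X_{t-1}$ and $X_t$ are the only active groups,
  which the claim excludes.
  Hence
  \[
    \mu(Y_d) \leq \mu(X) - \lfloor \mu(X)/8 \rfloor \leq \tfrac{14}{15} \, \mu(X),
  \]
  and the tree has height $O(\log m)$.

  The pivots lie in distinct blocks.
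  A block with a pivot belongs to two children, and any other block of $X$
  belongs to one.
  So $\mu(Y_d) \geq 2$ for each~$d$, and
  \[
    \sum_{d \in D} \bigl( \mu(Y_d) - 2 \bigr) = \mu(X) - |D| \leq \mu(X) - 2 .
  \]
  It follows that the nonnegative numbers $\mu - 2$ sum to at most $m$ over the
  nodes at any one depth.
  Each internal node contributes at least~$6$, so there are at most $m/6$
  internal nodes at each depth.
  The tree thus has $O(m \log m)$ nodes, each of constant size.

  \paragraph{The construction time.}

  A child is the intersection of its parent with a run or with the complement
  of a run.
  So a node at depth $t$ is a union of at most $t+1 = O(\log m)$ runs, and the
  same holds for each of its groups.
  We keep these lists of runs during the construction.
  Splitting a node takes one application of Theorem~\ref{centering},
  eight further evaluations, and $O(\log m)$ steps of list manipulation,
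  for a total of $O(T^3)$ time.
\end{proof}

\paragraph{A remark on arithmetic.}

Our bounds do not depend on this remark, but centers can always be chosen to be
determined by three sites.
Then all numbers that we compute have bounded algebraic degree in the input.
If $|D| \geq 3$, three pivots already determine~$v$.
If $D = \{d,d'\}$, choose a direction $u$ along the line $f_d = f_{d'}$ such that
$(p_k - p_d) \cdot u > 0$ for some $k \in X$.
Let $t^* \geq 0$ be the largest $t$ for which $d$ wins at $v + t u$.
One evaluation compares any given $t$ with~$t^*$, so we can run the evaluator at
$v + (t^* + \eps) u$ in $O(T^2)$ time.
It returns a site $k$ such that $f_k = f_d = f_{d'}$ determines $v + t^* u$.
Both pivots still win there, so this point can replace~$v$.

\section{Transformations}

This section assembles sieves into the final data structure.
We first answer queries on aligned blocks, then on arbitrary intervals, and
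finally schedule the construction.

From now on, a \emph{block of height~$h$} is an interval
$B(e,h) = (e - 2^h, e]$, where $e$ is a positive multiple of~$2^h$.
Blocks of height $0$ are single sites and need no data structure.
Let
\[
  M_h = 2^{\lfloor h/8 \rfloor + 3} .
\]
For each block $B(e,h)$ with $h \geq 1$, we store two things:
\begin{description}
\item[Block sieve:]
  a sieve on the blocks of height $\lfloor h/8 \rfloor$ that make up $B(e,h)$.
\item[Span sieves:]
  for each $m$ with $1 \leq m \leq \min\{M_h, e/2^h\}$, a sieve on the $m$ blocks
  of height $h$ that make up the interval $(e - m 2^h, e]$.
  We call this interval a \emph{span of height~$h$}.
\end{description}
\emph{Task $(e,h)$} is to build these sieves, the block sieve first.
The sites are kept in an array.
Entry $e$ points to a list of the results of the tasks $(e,1), (e,2), \dots$,
and each task keeps its span sieves in a balanced search tree.
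Any sieve of task $(e,h)$ can thus be found in $O(h)$ time.

\begin{transform} \label{blocks}
  Given the block sieves of all blocks properly contained in a block $B$ of
  height $h \geq 1$, we can build the block sieve of $B$ in $O(2^{7h/8} h^{10})$
  time.
  Together, these sieves give an evaluator for $B$ of cost $O(h)$.
\end{transform}

\begin{proof}
  We begin with the evaluator.
  It calls Sift on the block sieve of~$B$, evaluates the at most seven resulting
  blocks recursively, and returns the best of their winners.
  If we charge the evaluation of single sites to the calling block, the cost
  satisfies
  \[
    E(h) \leq c h + 7 E(\lfloor h/8 \rfloor), \qquad E(0) = 0,
  \]
  for a constant~$c$.
  By induction, $E(h) \leq 8 c h$.

  The block sieve of $B$ is built on
  $m = 2^{h - \lfloor h/8 \rfloor} = O(2^{7h/8})$ blocks.
  Any interval within $B$ can be split in $O(h)$ time into $O(h)$ blocks of
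  height less than~$h$, and each of those already has an evaluator of cost $O(h)$.
  A union of $O(\log m) = O(h)$ runs therefore has an evaluator of cost
  $T = O(h^3)$.
  By Theorem~\ref{sieve}, the construction takes
  $O(T^3 \, m \log m) = O(2^{7h/8} h^{10})$ time.
\end{proof}

\begin{corollary} \label{tasks}
  Suppose that the block sieves of all blocks $B(e',k) \neq B(e,h)$ with
  $e' \leq e$ and $k \leq h$ are available.
  Then task $(e,h)$ takes at most $W_h = O(2^{7h/8} h^{10})$ steps.
  In particular, $\sum_{h \geq 1} W_h / 2^h$ is finite.
\end{corollary}

\begin{proof}
  Transform~\ref{blocks} provides the block sieve.
  For a span sieve, we evaluate a union of runs by evaluating each of its blocks,
  so $T = O(M_h h)$.
  By Theorem~\ref{sieve}, all of the at most $M_h$ span sieves together take
  $O(M_h \cdot (M_h h)^3 \cdot M_h \log M_h) = O(2^{5h/8} h^4)$ time.
\end{proof}

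To allow for online construction, queries will avoid the most recent tasks of
each height.
We call the data structure on $n$ sites \emph{ready} if task $(e,h)$ is complete
whenever $e + 2^h - 1 \leq n$.

\begin{transform} \label{intervals}
  Given a ready data structure, we can find a winner of any interval of $L$ sites,
  at any point~$x$, in $O(\log (L+1))$ time.
\end{transform}

\begin{proof}
  Let the interval be $(i,j]$.
  Define its \emph{level} to be the least $h \geq 0$ with $L \leq 2^h M_h$.
  The level is $O(\log (L+1))$, and can be found in $O(h+1)$ time.
  If $h = 0$, then $L \leq 8$, and we examine every site.

  Otherwise, $L > 2^{h-1} M_{h-1} \geq 4 \cdot 2^h$.
  Let $i'$ be the least multiple of $2^h$ that is at least~$i$, and let $j'$ be the
  greatest multiple of $2^h$ that is at most $\min\{j, \, n - 2^h\}$.
  Then
  \[
    0 \leq i' - i < 2^h \qquad \text{and} \qquad 0 \leq j - j' < 2 \cdot 2^h ,
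  \]
  so $i' < j'$.
  The interval $(i',j']$ consists of at most $L/2^h \leq M_h$ blocks of height~$h$,
  so it is a span.
  Because $j' \leq n - 2^h$, its span sieve is available, as are the block sieves
  of all blocks of height at most $h$ inside it.
  We call Sift on the span sieve, and evaluate the at most seven resulting blocks
  by Transform~\ref{blocks}.
  This yields a winner of $(i',j']$ in $O(h)$ time.
  We recurse on the \emph{left remainder} $(i,i']$ and the \emph{right remainder}
  $(j',j]$, if they are nonempty, and return the best site found.

  Each remainder has level at most $\bar h = \lfloor 8h/9 \rfloor < h$.
  To see this, note that $9 \bar h / 8 \geq h - 1$, so
  $\lg (2^{\bar h} M_{\bar h}) = \lfloor 9 \bar h / 8 \rfloor + 3 \geq h + 2$,
  while a remainder has fewer than $2^{h+1}$ sites.

  Moreover, the recursion branches only once.
  The right end $i'$ of a left remainder is a multiple of $2^h$ and is at most
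  $n - 2^h$.
  At any lower level, rounding leaves this end unchanged, so a left remainder has
  no right remainder of its own.
  Likewise, the left end $j'$ of a right remainder is a multiple of~$2^h$, so a
  right remainder has no left remainder.
  The recursion thus consists of two chains, along each of which the level
  shrinks by a factor of at least~$9/8$ per step.
  The total time is $O(1 + h \sum_{t \geq 0} (8/9)^t) = O(h+1)$.
\end{proof}

It remains to build the data structure.
We do so using two operations.
\emph{Push} appends a site $n+1$, provided that the points remain the vertices of
a strictly convex polygon, in order.
\emph{Pop} removes site~$n$.

\begin{transform} \label{online}
  Given the construction of Corollary~\ref{tasks}, we can keep the data structure
  ready under Push and Pop, starting from no sites, in $O(1)$ worst-case time per
  operation.
  The space is linear in the largest number of sites present so far.
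\end{transform}

\begin{proof}
  The \emph{job} of an even site $e$ is to perform the tasks $(e,1), (e,2), \dots$
  in this order, for as long as $2^h$ divides~$e$.
  Odd sites have no job.
  We keep the unfinished jobs, suspended, on a stack with the largest site on top.
  Fix an integer constant $C > \sum_{h \geq 1} W_h / 2^h$.
  Push appends the new site and puts its job, if any, on the stack.
  It then performs $C$ steps of work, always on the top job, removing jobs as they
  finish and stopping early only if the stack is empty.
  Pop discards the last site, its job, and everything that this job has built.
  The job of $e$ refers only to sites up to~$e$, so Pop does not affect the other
  jobs.

  We prove by induction on the operations that the data structure is ready after
  each one.
  First we check that Corollary~\ref{tasks} applies whenever a task $(e,h)$ runs.
  Consider a block $B(e',k)$ that it needs.
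  If $e' = e$, then $k < h$, and the same job has already built its sieve.
  If $e' < e$, then $e' + 2^k \leq e$, because both $e'$ and $e$ are multiples
  of~$2^k$.
  The data structure on $e-1$ sites was ready just before $e$ was pushed, so task
  $(e',k)$ was complete by then.
  Thus every task of height $h$ takes at most $W_h$ steps.

  Now suppose that, after some operation, a task $(e,h)$ with
  $e + 2^h - 1 \leq n$ is incomplete.
  Consider the $2^h$ Push operations that inserted the current sites
  $e, e+1, \dots, e + 2^h - 1$.
  When the current site $t$ was pushed, the sites present were exactly the current
  sites $1, \dots, t$.
  Job $e$ was on the stack throughout that operation, and had not finished task
  $(e,h)$.
  So each of these operations spent all $C$ of its steps on tasks $(t',k)$ of
  current sites, with $e \leq t' < e + 2^h$ and $k \leq h$.
  (For $t' > e$, the bound on $k$ holds because $2^h$ does not divide~$t'$.)
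  For each $k$ there are $2^{h-k}$ such tasks.
  Hence
  \[
    C \, 2^h \leq \sum_{k=1}^{h} 2^{h-k} W_k < C \, 2^h ,
  \]
  a contradiction.

  A task uses only trees and lists of constant-size records, and allocates no more
  records than it takes steps.
  The jobs of $n$ sites therefore hold $O(\sum_h (n/2^h) W_h) = O(n)$ records,
  including their scratch space.
  Each job chains its records together, so that Pop can move them to a free list
  in $O(1)$ time.
  The array of sites grows by doubling, with the copying spread over the Push
  operations in the standard way.
\end{proof}

The vertices on one side of a line, with or without those on the line, form a
cyclic interval, which is the union of at most two intervals.
Given the array of vertices, binary search finds it in $O(\log n)$ time
\cite[Section~7.9.1]{OR98}.
So a halfplane proximity query reduces to two interval queries.
We keep one copy of the data structure for nearest points and one for farthest
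points.
Pushing the $n$ points by Transform~\ref{online}, and querying by
Transform~\ref{intervals}, now gives our main result.

\begin{corollary} \label{main}
  Given $n$ points in convex position, in order around their convex hull,
  we can deterministically build, in $O(n)$ time, an $O(n)$-space data structure
  that answers halfplane nearest-point and halfplane farthest-point queries in
  $O(\log n)$ worst-case time.
\end{corollary}

Unordered points can be put in order first, in $O(n \log n)$ time.
The same two transformations give the result on dynamic Voronoi diagrams.

\begin{corollary} \label{dynamic}
  A sequence of points in convex position, in order around their hull, can be
  maintained under insertion and deletion of the last point in $O(1)$ worst-case
  time per update, using space linear in the largest size reached.
  At any time, the point nearest to or farthest from a query point, among any $L$
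  consecutive points specified by their indices, can be found in $O(\log (L+1))$
  worst-case time.
  Halfplane proximity queries take $O(\log n)$ worst-case time.
\end{corollary}

Finally, we return to the query that arises in line simplification.
The reduction is that of Daescu et al.~\cite{DMSW06}.

\begin{corollary} \label{segment}
  Any $n$ points in the plane can be preprocessed in $O(n \log n)$ time into an
  $O(n)$-space data structure that finds the point farthest from a query segment
  in $O(\log n)$ time.
  If the points arrive online in order of increasing $x$-coordinate, the data
  structure can be maintained in $O(1)$ amortized time per point.
\end{corollary}

\begin{proof}
  Distance to a segment is a convex function, so we need only the vertices of the
  convex hull.
  We store the upper and lower hulls by Corollary~\ref{dynamic}.
  For points sorted by $x$-coordinate, Graham's scan maintains each of them with
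  $O(1)$ amortized Push and Pop operations per point.

  Let the query segment be~$st$.
  If $s = t$, we make an ordinary farthest-point query.
  Otherwise, we find up to four candidates on each hull, in $O(\log n)$ time.
  In the halfplane $\{y : (y-s) \cdot (t-s) \leq 0\}$, distance to the segment is
  distance to~$s$, so one halfplane farthest-point query finds the best vertex there.
  A symmetric query handles the halfplane beyond~$t$.
  For any other vertex, distance to the segment equals distance to its supporting
  line.
  One of the two vertices extreme in the directions normal to $st$ is at least as
  far from that line, and hence from the segment.
  We find these two by binary search, and return the best candidate overall.
\end{proof}

\section{Open Problems}

The asymptotic complexity of static halfplane proximity queries in convex position
is now determined.
Our constants, however, are very large, mainly because of the parametric search
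in Theorem~\ref{centering}.
A direct way of finding centers could make the construction practical.

Our updates take place at the end of the sequence.
An update in the middle may invalidate many centers of a large sieve at once.
The structure of~\cite{IN25} allows arbitrary insertions, but it supports neither
halfplane restrictions nor fully online deletions.

\begin{opp}
  Can halfplane proximity queries be answered in $O(\log n)$ time when points may be
  inserted and deleted anywhere, subject to convex position, in $\log^{O(1)} n$ time?
\end{opp}

For halfplane queries, the assumption of convex position seems essential.
By placing $q$ symbolically far from~$\ell$, a query on an arbitrary point set can
find the point of a closed halfplane that is closest to its boundary, and so detect
whether $\ell$ passes through a point.
Bounds like ours would then solve Hopcroft's problem in near-linear time, whereas
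$\Omega(n^{4/3})$ time is required in Erickson's model of partitioning
algorithms~\cite{Eri96}.
This argument does not apply to interval queries, although our proof of
Lemma~\ref{pruning} does use convexity.

\begin{opp}
  Given an arbitrary sequence of $n$ points in the plane, can the nearest neighbor of
  a query point within a query interval be found in $O(\log n)$ time using $O(n)$
  space?
\end{opp}

\end{document}
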